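\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[ ]{A Short Proof that Rearrangement Improves Point and Interval Estimates of Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an increasing function is estimated by a curve that fails to be
increasing. Chernozhukov, Fern\'andez-Val and Galichon showed that sorting the
values of the curve never enlarges its $L^p$ error, and gave an explicit lower
bound on the reduction. We prove both facts, with the same constant, from one
construction. We subtract from the loss a function of the estimate and a
function of the target, chosen so that the remainder is nonnegative and vanishes
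after rearrangement. The reduction in error is then the integral of the
remainder, and the lower bound follows by adding its values at two points. The
argument needs no discretization, no decomposition into level sets and no theorem
on optimal transport. The results for several variables and for confidence
intervals follow from it.
\end{abstract}

\maketitle

\section{Introduction}

Estimates of growth curves, distribution functions and other increasing functions
often come out non-monotone. The simplest repair is to sort the estimated values,
that is, to pass to the increasing rearrangement. \citet{CFG}, henceforth CFG,
proved that this repair cannot increase the $L^p$ distance to an increasing
target. They also proved that the $p$-th power of the distance falls by at least
an explicit amount $\delta\eta_p$ when the estimate and the target move in
opposite directions between two sets of measure greater than $\delta$. They
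extended both results to several variables and to confidence intervals, and
\citet{CCFKL} carried the approach over to other shape restrictions.

In this paper we give a short, self-contained proof of these results. It rests on
the fact that neither the reduction in error nor the constant $\eta_p$ changes
when the loss $|v-t|^p$ is replaced by $|v-t|^p-\phi(v)-\psi(t)$. One integral
produces $\phi$, and one minimum produces $\psi$, for which the new loss is
nonnegative and the rearranged estimate incurs no loss at all. For such a loss
the weak inequality is obvious, and the strict one takes a few lines.

The weak inequality is classical, and \citet{BH} review its proofs. CFG follow
the sorting argument of \citet{Lorentz}. Level sets are used by \citet{CSS},
\citet{CZR} and \citet[Theorem 3.5]{LL}, and order preservation by \citet{CT}.
The work closest to ours is in optimal transport, where $\phi$ and $\psi$ are
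known as Kantorovich potentials. \citet{Carlier03} derives the weak inequality by
duality. Our $\phi$ is the wage function of assortative matching
\citep[Chapter 4]{Galichon}, and the nonnegativity of the new loss is a form of
the generalized Young inequality of \citet{MN}. Adding such a remainder at two
points is the usual way to show that its zero set is monotone; \citet{Carlier23}
uses this step quantitatively for the quadratic cost. We claim none of these
devices as new. Our contribution is to see that together they give the whole
theorem of CFG, including its constant, with no further machinery. Section 2.4
compares the proofs.

\section{Point Estimates of Monotone Functions}

\subsection{Setting and notation}

Let $\X=[0,1]$, and let $K\subset\R$ be a bounded set with closure $\bar K$. We
write $\|\cdot\|_p$ for the $L^p$ norm under Lebesgue measure on $\X$ or $\X^d$,
an essential supremum when $p=\infty$. For measurable $f:\X\to\bar K$, with
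distribution function $F(s)=\int_\X 1\{f(x)\le s\}\,dx$, the increasing
rearrangement is
$$
f^*(x)=\inf\{s\in\R: F(s)\ge x\},\qquad 0<x\le 1,
$$
completed by $f^*(0)=f^*(0+)$. Since $F$ is right-continuous,
\begin{equation}\label{galois}
f^*(x)\le s \iff x\le F(s),\qquad 0<x\le1.
\end{equation}
We use only the familiar consequences of (\ref{galois}). The function $f^*$ is
weakly increasing, takes values in $\bar K$, and has the same distribution as
$f$. If $f\le g$, then $f^*\le g^*$. If $f$ is weakly increasing, then
$f^*(x)=f(x-)$ for $x>0$, so that $f^*=f$ almost everywhere.

Fix $\epsilon>0$. We call two points $x$ and $x'$ \emph{discordant} for a pair of
functions $(f,g)$ if, possibly after exchanging their names,
\begin{equation}\label{disc}
f(x)>f(x')+\epsilon\quad\text{and}\quad g(x')>g(x)+\epsilon .
\end{equation}
The constant of CFG is
\begin{equation}\label{eta}
\eta_p=\inf\Delta,\qquad
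\Delta=|v-t'|^p+|v'-t|^p-|v-t|^p-|v'-t'|^p,
\end{equation}
where $v,v',t,t'$ range over $K$ subject to $v'\ge v+\epsilon$ and
$t'\ge t+\epsilon$.

\subsection{The error of the rearranged estimate: one variable}

We state the result for two arbitrary functions, so that it serves for confidence
intervals as well.

\begin{proposition}\label{P1}
Let $f,g:\X\to\bar K$ be measurable.

\noindent 1. For every $p\in[1,\infty]$,
$$
\|f^*-g^*\|_p\le\|f-g\|_p .
$$

\noindent 2. Let $\X_0,\X_0'\subset\X$ each have measure greater than $\delta>0$,
and let every $x\in\X_0$ be discordant for $(f,g)$ with every $x'\in\X_0'$. Then,
for every $p\in(1,\infty)$, we have $\eta_p>0$ and
$$
\|f^*-g^*\|_p^p\le\|f-g\|_p^p-\delta\eta_p .
$$
\end{proposition}

Take $g$ to be a weakly increasing target $f_0$ and $f$ to be an estimate
$\hat f$. Since $f_0^*=f_0$ almost everywhere, the two parts become
$$
\|\hat f^*-f_0\|_p\le\|\hat f-f_0\|_p,\qquad
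\|\hat f^*-f_0\|_p^p\le\|\hat f-f_0\|_p^p-\delta\eta_p .
$$
This is Proposition 1 of CFG, whose hypothesis for the second inequality is
(\ref{disc}) together with $x'>x$.

\subsection{The error of the rearranged estimate: several variables}

A function on $\X^d$ is weakly increasing if it is so in each argument. Let
$R_jf$ be the result of rearranging every section $x_j\mapsto f(x_j,x_{-j})$. As
this definition presupposes, measurable functions on $\X^d$ are understood to have
measurable sections; Borel functions always do. For a permutation $\pi$ of
$1,\ldots,d$ and a nonempty finite collection $\Pi$ of permutations, put
$$
f_\pi^*=R_{\pi_1}\cdots R_{\pi_d}f,\qquad
f^*=\frac1{|\Pi|}\sum_{\pi\in\Pi}f^*_\pi .
$$
We write $f_{\pi,k}=R_{\pi_{k+1}}\cdots R_{\pi_d}f$ for the intermediate stages,
so that $f_{\pi,d}=f$ and $f_{\pi,0}=f^*_\pi$.

Fix $\delta,\nu>0$. We call $(f,g)$ \emph{discordant along $j$} if there are sets
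$\X_j,\X_j'\subset\X$, each of measure greater than $\delta$, and a set
$\X_{-j}\subset\X^{d-1}$ of measure $\nu$, such that $(x_j,x_{-j})$ and
$(x_j',x_{-j})$ are discordant for $(f,g)$ whenever $x_j\in\X_j$, $x_j'\in\X_j'$
and $x_{-j}\in\X_{-j}$.

\begin{proposition}\label{P2}
Let $f_0,\hat f,\bar f:\X^d\to\bar K$ be measurable, with $f_0$ weakly
increasing.

\noindent 1. Each $\hat f^*_\pi$ is weakly increasing, and so is the average
$\hat f^*$.

\noindent 2. For every $p\in[1,\infty]$, every $j$ and every $\pi$,
$$
\text{\rm(a)}\ \ \|R_j\bar f-f_0\|_p\le\|\bar f-f_0\|_p,\qquad
\text{\rm(b)}\ \ \|\hat f^*_\pi-f_0\|_p\le\|\hat f-f_0\|_p .
$$

\noindent 3. Let $p\in(1,\infty)$. {\rm(a)} If $(\bar f,f_0)$ is discordant along
$j$, then
$$
\|R_j\bar f-f_0\|_p^p\le\|\bar f-f_0\|_p^p-\eta_p\delta\nu .
$$
{\rm(b)} If $(\hat f_{\pi,k},f_0)$ is discordant along $\pi_k$ for some $k$, then
$$
\|\hat f^*_\pi-f_0\|_p^p\le\|\hat f-f_0\|_p^p-\eta_p\delta\nu .
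$$

\noindent 4. For every $p\in[1,\infty]$,
$$
\|\hat f^*-f_0\|_p\le\frac1{|\Pi|}\sum_{\pi\in\Pi}\|\hat f^*_\pi-f_0\|_p .
$$
\end{proposition}

This contains Proposition 2 of CFG. We allow values in $\bar K$, while keeping
$\eta_p$ as an infimum over $K$, because a partially rearranged function may leave
$K$.

\subsection{Discussion}

We first explain where the proof comes from, and then set it beside the earlier
ones.

We want a function $\phi$ such that, for each $x$, the penalized loss
$|v-g^*(x)|^p-\phi(v)$ is smallest at $v=f^*(x)$. The first-order condition
dictates the choice: $\phi'(s)$ must be the slope of the loss at $s$ when the
target is $g^*(F(s))$. Monotonicity makes this condition sufficient. Subtracting
the minimum value leaves a loss $r\ge0$ that vanishes at every point
$(f^*(x),g^*(x))$. With $\rho(x)=r\{f(x),g(x)\}\ge0$, Proposition \ref{P1} then
comes down to
\begin{gather*}
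\|f-g\|_p^p-\|f^*-g^*\|_p^p=\int_\X\rho(x)\,dx,\\
\rho(x)+\rho(x')\ge\eta_p\quad\text{for discordant }x,x'.
\end{gather*}
Both hold because terms depending on one argument alone cancel: in the first line
by equality of distributions, and in the second by the alternating signs in
(\ref{eta}).

The proof of CFG sorts step functions one exchange at a time. It then needs an
approximation by step functions, convergence of their quantile functions and a
passage to the limit. For Part 2 the approximations must also inherit the
discordance. None of these steps occurs here.

The shortest earlier proof of Part 1 that we know uses level sets; a compact
version is in \citet[Section 8.4]{FLMW}. It writes the loss as a double integral
of indicators against the kernel $p(p-1)|v-t|^{p-2}$, which is singular for $p<2$.
It then interchanges integrals, compares intersections of level sets, and recovers
$p=1$ as a limit. For Part 1 alone our proof is of similar length, though it needs
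only a first derivative and no interchange of integrals. The larger saving is in
Part 2. With level sets one must go back inside the double integral, compute the
deficit at each pair of levels, find a rectangle of levels on which it is at least
$\delta$, and compare the integral of the kernel over that rectangle with
$\eta_p$. Here one drops two nonnegative terms from (\ref{eta}).

Alternatively, Part 2 can be deduced from any proof of Part 1, such as the one by
order preservation, but one must then construct a measure-preserving exchange
between subsets of $\X_0$ and $\X_0'$. Our argument moves no mass. Finally,
transport proofs usually rest on the existence of an optimal plan or of optimal
potentials \citep[Chapters 1 and 2]{Santambrogio}. Here the potentials are written
down, and the one property we need is checked from the sign of an integrand.

\section{Interval Estimates of Monotone Functions}

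Let $[\ell,u]$ be a simultaneous confidence interval for a function $f$ on $\X^d$.
The event $f\in[\ell,u]$ means that $\ell\le f\le u$ at every point. In this
section a star denotes one fixed average of $\pi$-rearrangements, which may
consist of a single $\pi$.

\begin{proposition}\label{P3}
Let $\ell,u,f:\X^d\to K$ be measurable, with $\ell\le u$.

\noindent 1. The functions $\ell^*$ and $u^*$ are weakly increasing, and
$\ell^*\le u^*$. If $f\in[\ell,u]$, then $f^*\in[\ell^*,u^*]$, so the second event
is at least as probable as the first. If $f$ is a weakly increasing function
$f_0$, then $f^*=f_0$ almost everywhere, and everywhere when $f_0$ is continuous.

\noindent 2. For every $p\in[1,\infty]$,
$$
\|\ell^*-u^*\|_p\le\|\ell-u\|_p .
$$

\noindent 3. Let $p\in(1,\infty)$. If $d=1$ and $(\ell,u)$ satisfies the
hypothesis of Proposition \ref{P1}, Part 2, then
$$
\|\ell^*-u^*\|_p^p\le\|\ell-u\|_p^p-\eta_p\delta .
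$$
If $d\ge2$ and $(\ell_{\pi,k},u_{\pi,k})$ is discordant along $\pi_k$ for some
$k$, then
$$
\|\ell^*_\pi-u^*_\pi\|_p^p\le\|\ell-u\|_p^p-\eta_p\delta\nu .
$$
\end{proposition}

This is Proposition 3 of CFG. The two alternatives in their Part 3 are the two
ways of naming the points in (\ref{disc}), and we allow the alternative to vary
with the pair of points. Their Part 1 writes $f^*=f_0$ without qualification. The
equality has to be read almost everywhere, as in their Section 2.2: for
$\ell=u=f_0=1\{x\ge1/2\}$ we have $f_0^*(1/2)=u^*(1/2)=0<f_0(1/2)$.

\section{Illustrations}

\subsection{Squared error}

For $p=2$ the remainder built in the Appendix is
$$
r(v,t)=2\{\Phi(v)+\Psi(t)-vt\},
$$
where $\Phi(v)=\int_0^v g^*(F(s))\,ds$ and
$\Psi(t)=\max_{v\in\bar K}\{vt-\Phi(v)\}$. Thus $r\ge0$ is Young's inequality. For
example, let $K=[0,1]$, $f_0(x)=x$ and $\hat f(x)=a(1-x)$ with $0<a\le1$. Then
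$r(v,t)=(v-at)^2/a$ for $v\le a$, and rearrangement lowers the integrated squared
error by exactly $\int_0^1a(1-2x)^2\,dx=a/3$.

\subsection{Sharpness of the constant}

Let $K=\{0,1\}$ and $\epsilon<1$, so that $\eta_p=2$. Let $f_0=1\{x>1/2\}$. For
$0<b\le1/2$, let $\hat f$ equal $1-f_0$ on $\X_0=[0,b]$ and on $\X_0'=(1-b,1]$,
and equal $f_0$ elsewhere. Then $\hat f^*=f_0$, and the $p$-th power of the error
falls by $2b=b\eta_p$. Every $\delta<b$ is admissible, so $\delta\eta_p$ cannot be
replaced by a larger multiple of itself.

\appendix

\section{Proofs of Propositions}

\subsection*{Proof of Proposition \ref{P1}}

Proof of Part 1. Let $p<\infty$; the case $p=\infty$ follows on letting
$p\to\infty$. The function $|z|^p$ is an indefinite integral of the weakly
increasing function $h(z)=p|z|^{p-1}\operatorname{sgn}z$. With $F$ the
distribution function of $f$, define, for $v,t\in\bar K$,
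\begin{gather*}
\phi(v)=\int_0^v h\{s-g^*(F(s))\}\,ds,\qquad
\psi(t)=\min_{v\in\bar K}\{|v-t|^p-\phi(v)\},\\
r(v,t)=|v-t|^p-\phi(v)-\psi(t).
\end{gather*}
These functions are continuous, and $r\ge0$ by the definition of $\psi$.

Fix $x\in(0,1]$. As a function of $v$, $|v-g^*(x)|^p-\phi(v)$ is an indefinite
integral of
$$
h\{s-g^*(x)\}-h\{s-g^*(F(s))\}.
$$
By (\ref{galois}), $F(s)<x$ for $s<f^*(x)$, and $F(s)\ge x$ for $s\ge f^*(x)$.
Since $g^*$ and $h$ are weakly increasing, the integrand is nonpositive in the
first case and nonnegative in the second. The minimum is therefore attained at
$v=f^*(x)$, that is, $r\{f^*(x),g^*(x)\}=0$.

Put $\rho(x)=r\{f(x),g(x)\}\ge0$. Rearrangement preserves distributions, so it
changes neither $\int\phi(f)$ nor $\int\psi(g)$. Hence
\begin{equation}\label{identity}
\|f-g\|_p^p-\|f^*-g^*\|_p^p
=\int_\X r(f,g)-\int_\X r(f^*,g^*)=\int_\X\rho\ \ge\ 0 .
\end{equation}
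\qed

Proof of Part 2. Let $x$ and $x'$ satisfy (\ref{disc}), and put $(v',t)=(f(x),g(x))$
and $(v,t')=(f(x'),g(x'))$. Then $v'>v+\epsilon$ and $t'>t+\epsilon$. These strict
inequalities persist at nearby points of $K$, so $\Delta\ge\eta_p$ by continuity.
The terms in $\phi$ and $\psi$ cancel from the alternating sum, and $r\ge0$, so
$$
\eta_p\le\Delta=r(v,t')+r(v',t)-r(v,t)-r(v',t')\le\rho(x')+\rho(x).
$$
Thus the infima $m$ and $m'$ of $\rho$ over $\X_0$ and $\X_0'$ satisfy
$m+m'\ge\eta_p$. The two sets are disjoint, since no point is discordant with
itself. Therefore $\int_\X\rho\ge\delta m+\delta m'\ge\delta\eta_p$, and
(\ref{identity}) gives the inequality.

For $p>1$ the function $h$ is strictly increasing. Hence
$\Delta=\int_v^{v'}\{h(s-t)-h(s-t')\}\,ds$ is positive and continuous on the
compact subset of $\bar K^4$ where $v'\ge v+\epsilon$ and $t'\ge t+\epsilon$, and
so $\eta_p>0$. \qed

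\subsection*{Proof of Proposition \ref{P2}}

The function $R_jf$ is measurable: by (\ref{galois}), for $x_j>0$ the inequality
$R_jf(x)\le s$ is equivalent to $x_j\le\int_\X1\{f(y,x_{-j})\le s\}\,dy$, whose
right side is measurable in $x_{-j}$, and the values at $x_j=0$ are limits of
these. Applying Proposition \ref{P1} to each section and integrating over $x_{-j}$
gives, for measurable $f,g:\X^d\to\bar K$ and $p\in[1,\infty)$,
\begin{equation}\label{step}
\|R_jf-R_jg\|_p^p\le\|f-g\|_p^p-\gamma .
\end{equation}
Here we may always take $\gamma=0$, and we may take $\gamma=\eta_p\delta\nu$ if
$p>1$ and $(f,g)$ is discordant along $j$.

Proof of Part 1. The operator $R_j$ makes a function weakly increasing in $x_j$.
Because it preserves the order between any two sections, it keeps monotonicity in
any other argument. After all $d$ operators have acted, the function is weakly
increasing in every argument. Averages inherit this property. \qed

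Proof of Parts 2 and 3. Since $R_jf_0=f_0$ almost everywhere, (\ref{step}) with
$(f,g)=(\bar f,f_0)$ gives both statements (a). For the statements (b), apply (a)
with $\bar f=\hat f_{\pi,k}$ and $j=\pi_k$ for $k=d,\ldots,1$, using the positive
$\gamma$ at the discordant stage. For $p=\infty$ in Part 2, let $p\to\infty$. \qed

Proof of Part 4. This is the triangle inequality. \qed

\subsection*{Proof of Proposition \ref{P3}}

Proof of Part 1. Monotonicity is Part 1 of Proposition \ref{P2}. Each $R_j$
preserves pointwise order, and so do compositions and averages of these operators.
This gives $\ell^*\le u^*$ and the implication between the two events. Parts 2 and
4 of Proposition \ref{P2}, with $\hat f=f_0$, give $\|f_0^*-f_0\|_1=0$. If $f_0$
is continuous, every $R_j$ leaves it unchanged at every point. \qed

Proof of Parts 2 and 3. For $d=1$ these are Proposition \ref{P1}. For $d\ge2$,
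apply (\ref{step}) with $(f,g)=(\ell_{\pi,k},u_{\pi,k})$ and $j=\pi_k$ for
$k=d,\ldots,1$, using the positive $\gamma$ at the discordant stage for Part 3.
Part 2 extends to $p=\infty$ by taking the limit, and to averages by the triangle
inequality. \qed

\end{document}
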